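\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainlemma}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}

\newcommand{\opt}{\textsf{OPT}}
\newcommand{\ap}{\textsf{AP}}
\newcommand{\upm}{\textsf{UP}}
\newcommand{\bupp}{\textsf{BUPP}}
\newcommand{\tri}{\textsc{Tri}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqdef}{\stackrel{\textrm{def}}{=}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.98\textwidth}#1\end{minipage}}\par\medskip}

\title{A Short Proof of the Tight Approximation Ratio\\ of Anonymous Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

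\begin{document}
\maketitle

\begin{abstract}
Jin, Lu, Qi, Tang and Xiao proved that, when one item is sold to independent regular buyers, the worst-case ratio of Myerson Auction to anonymous pricing is a constant $\C \approx 2.62$. We give a short, self-contained proof. We bound the optimal revenue by an average of tail integrals, and show that each tail integral separately reduces to triangular distributions.

The same constant follows for item pricing against uniform pricing with a unit-demand buyer. The proof also applies to quasi-regular distributions, which confirms a conjecture of Feng and Jin.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller has one item and faces $n$ buyers, whose values are independent and have known distributions $\{F_i\}_{i=1}^n$. She maximizes her expected revenue by running Myerson Auction~\cite{M81}, which collects bids and treats different buyers differently. She could also announce one price and sell to anyone who accepts it. A seller with $n$ items and one unit-demand buyer has a similar choice, between a price for each item and one price for all.

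How much does the single price lose? Jin, Lu, Qi, Tang and Xiao~\cite{JLQTX19} answered this exactly for both sellers. We give a much shorter proof of their two theorems.

\framed{\begin{theorem}[\cite{JLQTX19}]
\label{thm:main}
Over all single-item instances with finitely many independent regular buyers, the ratio between the revenues of Myerson Auction and of the best anonymous price has supremum $\C$.
\end{theorem}}

\framed{\begin{theorem}[\cite{JLQTX19}]
\label{thm:unit}
Over all instances with one unit-demand buyer and independent regular item values, the ratio between the revenues of the best item pricing and of the best uniform price has supremum $\C$.
\end{theorem}}

The constant in these statements is
\[
\C \eqdef 2 + \int_1^\infty \big(1 - e^{-\Q(t)}\big)\,dt \approx 2.6202,
\qquad\text{where}\quad
\Q(p) \eqdef \ln\frac{p^2}{p^2-1} - \frac12\sum_{k=1}^\infty \frac{1}{k^2p^{2k}}.
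\]
Without a distributional assumption the ratio is unbounded~\cite{AHNPY19}. Our proof, however, needs less than regularity. For the larger class of \emph{quasi-regular} distributions, Feng and Jin~\cite{FJ24} proved an upper bound of about $3.61$ and conjectured that the truth is again $\C$ (their Conjecture~1). We know of no earlier proof of this conjecture.

\framed{\begin{theorem}
\label{thm:quasi}
Theorem~\ref{thm:main} remains true with ``regular'' replaced by ``quasi-regular''.
\end{theorem}}

The upper bound of Theorem~\ref{thm:main} is proved in Sections~\ref{sec:overview}--\ref{sec:optimization}, and the lower bound in Section~\ref{subsec:lower}. The other two theorems are derived in Section~\ref{sec:extension}. The only result from auction theory that we use without proof is Myerson's payment formula.

\subsection{Our Techniques}

Earlier tight bounds for anonymous pricing~\cite{AHNPY19,JLTX20} begin by replacing each distribution with a \emph{triangular} one, which has just two parameters. This works because their benchmarks depend on one point of each revenue-quantile curve. Myerson Auction depends on the whole increasing part of the curve, so the proof in~\cite{JLQTX19} works with general regular distributions throughout. It first runs a case analysis on worst-case instances to isolate one special buyer. It then deforms the other buyers into a continuum by many small, potential-guided steps, and checks that each step preserves regularity and feasibility and does not lose revenue.

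We avoid both stages by using \emph{a different triangular instance for each threshold}. Let $e^{-\lambda(t)}$ be the CDF of the highest virtual value. The optimal revenue is a concave functional of $\lambda$, so it lies below its tangent at $\lambda = \Q$. This tangent is an average of the tail integrals $\int_x^\infty \lambda(t)\,dt$ over thresholds $x > 1$. A tail integral is a sum over the buyers, and each summand can be bounded using one point of that buyer's revenue-quantile curve. So for each fixed $x$, the triangular reduction applies after all. The resulting inequality about finitely many numbers takes two short lemmas.

\subsection{Related Works}

The comparison of simple and optimal auctions was put forward by Hartline and Roughgarden~\cite{HR09}. Alaei et al.~\cite{AHNPY19} showed that anonymous pricing is within a factor of about $2.72$ of the ex-ante relaxation. Jin, Lu, Tang and Xiao~\cite{JLTX20} found the constant $\C$ as the tight ratio against sequential posted pricing, and with it the lower bound of Theorem~\ref{thm:main}. The upper bound is due to~\cite{JLQTX19}, and we know of no other proof of it. Jin and Li~\cite{JL26} recently studied large markets, where every buyer is negligible; there a single triangular reduction suffices, and the single-item ratio is about $2.47$.

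Several of our ingredients come from these papers. Triangular distributions and the functions $\R$ and $\Q$ go back to~\cite{AHNPY19}. So does the plan of Section~\ref{sec:optimization}, which is also used in~\cite{JLTX20,JLQTX19}: merge the highest buyers, relax the constraint, and compare the rest with a continuum. The pointwise estimate in Lemma~\ref{lem:continuum} is close to an inequality in~\cite[Appendix~B.3]{JLQTX19}. Tail integrals occur in~\cite[Section~5.5]{JLQTX19} as well, where Abel's inequality is used to analyze one deformation step. Combining a tangent with tail integrals is the classical argument for majorization inequalities~\cite{HLP52}. What we add is to apply it once, to the whole instance and to the logarithm of the CDF, together with the threshold-by-threshold reduction of Section~\ref{sec:reduction}.

\section{Notations and Preliminaries}
\label{sec:prelim}

We write $[n] = \{1,\dots,n\}$ and $z_+ = \max\{z,0\}$. Buyers $i \in [n]$ have independent values $b_i \ge 0$.

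\subsection{CDF and Revenue-Quantile Curve}

As in~\cite{JLQTX19}, CDFs are left-continuous: $F_i(p) = \Pr\{b_i < p\}$. For $q \in (0,1]$, let $P_i(q)$ be the highest price that buyer $i$ accepts with probability at least $q$, so that
\begin{equation}
\label{eq:quantile}
P_i(q) \ge p \iff F_i(p) \le 1-q.
\end{equation}
We may therefore take $b_i = P_i(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$. The \emph{revenue-quantile curve} is $r_i(q) \eqdef qP_i(q)$, with $r_i(0) \eqdef \lim_{q\to0^+} r_i(q)$. Note that $r_i(0)$ may be positive.

\subsection{Regularity and Virtual Value}

The distribution $F_i$ is \emph{regular} if $r_i$ is continuous and concave on $[0,1]$. The buyer's \emph{virtual value} is then the random variable $\Phi_i \eqdef r_i'(U_i)$, which is defined almost surely and is integrable. Its CDF is $D_i(t) \eqdef \Pr\{\Phi_i \le t\}$.

For $v,a>0$, the \emph{triangular distribution} $\tri(v,a)$ has CDF $\frac{p}{p+a}$ on $[0,v]$ and an atom of mass $\frac{a}{v+a}$ at $v$. Its revenue-quantile curve is $\min\{vq,\,a(1-q)\}$, so it is regular. Every point of a regular curve gives a triangular distribution dominated by the original one.

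\begin{fact}[\cite{AHNPY19}]
\label{fact:triangle}
Let $F_i$ be regular, $q\in(0,1)$, $v = P_i(q)$ and $a = \frac{vq}{1-q}$. Then $F_i(p) \le \frac{p}{p+a}$ for $0<p\le v$.
\end{fact}

\begin{proof}
Let $z = \frac{a}{p+a} \ge \frac{a}{v+a} = q$. Concavity and $r_i(1)\ge0$ give $r_i(z) \ge r_i(q)\frac{1-z}{1-q} = a(1-z) = pz$. Thus $P_i(z)\ge p$, and \eqref{eq:quantile} applies.
\end{proof}

\subsection{Mechanisms}

The revenue of the best anonymous price is
\[
\ap \eqdef \sup_{p>0}\; p\Big(1-\prod_{i=1}^n F_i(p)\Big).
\]
The revenue $\opt$ of Myerson Auction is the supremum of the expected revenue over all Bayesian incentive compatible, individually rational mechanisms. We need only the upper-bound half of its standard formula. Appendix~\ref{app:prelim} has a proof that accounts for the terms $r_i(0)$.

\begin{fact}[\cite{M81,BR89}]
\label{fact:opt}
For regular buyers, $\displaystyle \opt \le \sum_{i=1}^n r_i(0) + \int_0^\infty\Big(1-\prod_{i=1}^n D_i(t)\Big)dt$.
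\end{fact}

\subsection{Mathematical Facts}

For $p>1$, define $\R(p) \eqdef p\ln\frac{p^2}{p^2-1}$.

\begin{lemma}
\label{lem:RQ}
\begin{enumerate}
\item $\R$ and $\Q$ are smooth decreasing bijections from $(1,\infty)$ onto $(0,\infty)$. Moreover, $\R'(p) = p\Q'(p)$ and $\int_1^\infty \Q(t)\,dt<\infty$.
\item The function $\frac{1}{p-1}-\R(p)$ is decreasing on $(1,\infty)$.
\item For $x>1$, $\displaystyle\int_0^{\R(x)}\frac{d\sigma}{\R^{-1}(\sigma)} = \Q(x)$ and $\displaystyle\int_0^{\R(x)}\Big(1-\frac{x}{\R^{-1}(\sigma)}\Big)d\sigma = \int_x^\infty\Q(t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 can be read off term by term from
\[
\R(p) = \sum_{k\ge1}\frac1k\,p^{1-2k},\qquad
\Q(p) = \sum_{k\ge1}\frac{2k-1}{2k^2}\,p^{-2k},\qquad
\frac1{p-1} = \sum_{k\ge1}p^{-k}.
\]
For item 3, substitute $\sigma = \R(w)$. The two integrals become $\int_x^\infty -\Q'(w)\,dw = \Q(x)$ and $\int_x^\infty (w-x)\big(-\Q'(w)\big)\,dw = \int_x^\infty \Q(t)\,dt$.
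\end{proof}

\subsection{Lower-Bound Instance}
\label{subsec:lower}

We use the construction of~\cite{JLTX20}, with a convenient discretization.

\begin{example}
\label{exp:lower}
Let $m\ge1$ be an integer and $N = m^2$. For $j\in[N]$, buyer $j$ has distribution $\tri(v_j,1/m)$ with $v_j = \R^{-1}(j/m)$. Buyer $0$ has distribution $\tri(v_0,1)$ with $v_0 = 2v_1$. Buyer $N+1$ has the deterministic value $v_{N+1} = 1$.
\end{example}

All these buyers are regular, and $v_0>v_1>\dots>v_{N+1}$. Let $q_j = \Pr\{b_j = v_j\}$. Approaching the buyers in order, and offering price $v_j$ to buyer $j$, earns
\[
W_m \eqdef \sum_{j=0}^{N+1} v_jq_j\prod_{i<j}(1-q_i) \le \opt.
\]

\begin{lemma}
\label{lem:lower}
In Example~\ref{exp:lower}, $\ap = 1$ and $\liminf_{m\to\infty}W_m \ge \C$.
\end{lemma}

\begin{proof}
A price $p\le1$ earns exactly $p$. For $p>1$, at most $m\R(p)$ indices $j\in[N]$ have $v_j\ge p$, so
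\[
\prod_{j=0}^{N+1}\frac{1}{F_j(p)} \le \Big(1+\frac1p\Big)\Big(1+\frac1{mp}\Big)^{m\R(p)} \le \Big(1+\frac1p\Big)e^{\R(p)/p} = \frac{p}{p-1}.
\]
Hence $p$ earns at most $1$, and $\ap=1$.

Next, $v_0q_0 = 1-q_0 = \frac{v_0}{v_0+1}$. If buyer $0$ declines, the payment is at least $1$, and it exceeds $t>1$ unless all buyers $j\in[N]$ with $v_j>t$ decline. Therefore
\[
W_m = \frac{v_0}{v_0+1}\Big(2+\int_1^\infty\big(1-e^{-\Q_m(t)}\big)dt\Big),
\qquad
\Q_m(t)\eqdef\sum_{j\in[N]:\,j/m<\R(t)}\ln\Big(1+\frac{1}{m\R^{-1}(j/m)}\Big).
\]
Fix $t>1$. As $m\to\infty$, $\Q_m(t)$ differs by $O(1/m)$ from a Riemann sum for $\int_0^{\R(t)}d\sigma/\R^{-1}(\sigma) = \Q(t)$. Since $v_0\to\infty$, Fatou's lemma finishes the proof.
\end{proof}

\section{Proof Overview: Reductions and Optimizations}
\label{sec:overview}

It remains to prove $\opt\le\C\cdot\ap$. If $\ap=0$, all values are zero. Otherwise, after scaling, we may assume $\ap\le1$. Thus, in Sections~\ref{sec:overview}--\ref{sec:optimization}, we fix a regular instance with
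\begin{equation}
\label{cstr:0}\tag{C0}
\prod_{i=1}^nF_i(p)\ge1-\frac1p\qquad\forall p>1,
\end{equation}
and show that $\opt\le\C$. Define
\[
\rho\eqdef\sum_{i=1}^nr_i(0),\qquad\lambda(t)\eqdef-\sum_{i=1}^n\ln D_i(t) \ge 0.
\]

\subsection{One Program for Each Threshold}

For a threshold $x>1$, let $V(x)$ be the supremum of the following program. Its variables are an integer $\ell\ge0$ and real numbers $v_1\ge\dots\ge v_\ell>x$ and $a_1,\dots,a_\ell\ge0$.

\framed{\vspace{-8pt}\begin{align}
\label{prog:1}\tag{P1}
\text{maximize}\quad&\sum_{i=1}^\ell g_i(a_i),\qquad\text{where } g_i(a)\eqdef(v_i-x)\ln\Big(1+\frac{a}{v_i}\Big),\\
\label{cstr:1}\tag{C1}
\text{subject to}\quad&\prod_{j=1}^i\Big(1+\frac{a_j}{v_i}\Big)\le\frac{v_i}{v_i-1}\qquad\forall i\in[\ell].
\end{align}}

Constraint~\eqref{cstr:1} expresses that the prices $v_i$ earn at most $1$ from the buyers $\tri(v_j,a_j)$. The following two lemmas are proved in Sections~\ref{sec:reduction} and~\ref{sec:optimization}.

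\framed{\begin{mainlemma}[Reduction]
\label{main:reduction}
For every $x>1$, $\displaystyle\;\rho+\int_x^\infty\lambda(t)\,dt\le V(x)$.
\end{mainlemma}
\begin{mainlemma}[Optimization]
\label{main:optimization}
For every $x>1$, $\displaystyle\;V(x)\le1+\int_x^\infty\Q(t)\,dt$.
\end{mainlemma}}

\subsection{Averaging over the Thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, Lemma~\ref{lem:RQ}.1 shows that $e^{-\Q}$ is the CDF of a continuous random variable $X$ on $(1,\infty)$. For every measurable $h\ge0$, Tonelli's theorem gives $\E\big[\int_X^\infty h(t)\,dt\big] = \int_1^\infty e^{-\Q(t)}h(t)\,dt$. Apply the two main lemmas at $x=X$ and take expectations:
\begin{equation}
\label{eq:average}
\rho+\int_1^\infty e^{-\Q(t)}\lambda(t)\,dt\le1+\int_1^\infty e^{-\Q(t)}\Q(t)\,dt<\infty.
\end{equation}
By concavity, $1-e^{-\lambda}\le1-e^{-\Q}+e^{-\Q}(\lambda-\Q)$. Bounding the integrand of Fact~\ref{fact:opt} by $1$ on $[0,1]$, we get
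\begin{align*}
\opt&\le1+\rho+\int_1^\infty\big(1-e^{-\lambda(t)}\big)dt\\
&\le1+\int_1^\infty\big(1-e^{-\Q(t)}\big)dt+\Big[\rho+\int_1^\infty e^{-\Q(t)}\big(\lambda(t)-\Q(t)\big)dt\Big].
\end{align*}
The bracket is at most $1$ by~\eqref{eq:average}, so $\opt\le\C$.
\end{proof}

\section{Main Proof: Reduction Part}
\label{sec:reduction}

Fix $x>1$. We first bound the contribution of one buyer in terms of a single quantile.

\begin{lemma}
\label{lem:one}
For each $i\in[n]$, $\displaystyle\; r_i(0)+\int_x^\infty-\ln D_i(t)\,dt\le\sup_{0<z<1}\big(P_i(z)-x\big)_+\ln\frac1{1-z}$.
\end{lemma}

\begin{proof}
Let $q = 1-D_i(x)$. By concavity, $r_i'>x$ almost everywhere on $(0,q)$, and $r_i'\le x$ almost everywhere on $(q,1)$. If $q=1$, then $P_i(1) = r_i(1)\ge x$, so $F_i(x)=0$, contrary to~\eqref{cstr:0}. If $q=0$, the left side equals $r_i(0)$, and the right side is at least $\limsup_{z\to0^+}(P_i(z)-x)z = r_i(0)$.

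Now let $0<q<1$, and put $c = \frac1q\ln\frac1{1-q}\ge1$. By convexity, $-\ln(1-z)\le cz$ for $z\in[0,q]$. Hence $-\ln D_i(t)\le c\,(1-D_i(t))$ for all $t\ge x$. Also,
\[
\int_x^\infty\big(1-D_i(t)\big)dt = \E\big[(\Phi_i-x)_+\big] = \int_0^q\big(r_i'(z)-x\big)dz = r_i(q)-r_i(0)-xq.
\]
As $r_i(0)\le c\,r_i(0)$, the left side is at most $c\,(r_i(q)-xq) = (P_i(q)-x)\ln\frac1{1-q}$.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{main:reduction}]
By Lemma~\ref{lem:one}, it suffices to show that
\begin{equation}
\label{eq:points}
\sum_{i=1}^n\big(P_i(q_i)-x\big)_+\ln\frac1{1-q_i}\le V(x)\qquad\forall q_1,\dots,q_n\in(0,1).
\end{equation}
Put $v_i = P_i(q_i)$ and $a_i = \frac{v_iq_i}{1-q_i}$. Relabel the buyers so that $v_1\ge\dots\ge v_\ell>x$ and $v_i\le x$ for $i>\ell$. For $i\in[\ell]$ we have $\frac1{1-q_i} = 1+\frac{a_i}{v_i}$, so the left side of~\eqref{eq:points} is the objective of Program~\eqref{prog:1}. Moreover, \eqref{cstr:0} and Fact~\ref{fact:triangle} give
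\[
1-\frac1{v_i}\le\prod_{j=1}^iF_j(v_i)\le\prod_{j=1}^i\Big(1+\frac{a_j}{v_i}\Big)^{-1}\qquad\forall i\in[\ell],
\]
which is constraint~\eqref{cstr:1}.
\end{proof}

\section{Main Proof: Optimization Part}
\label{sec:optimization}

Fix $x>1$, $v_1\ge\dots\ge v_\ell>x$, and $a_1,\dots,a_\ell\ge0$ satisfying~\eqref{cstr:1}. Main Lemma~\ref{main:optimization} is the combination of the next two lemmas, which account for its two terms.

\subsection{Removing the First Unit of Revenue}

\begin{lemma}
\label{lem:unit}
There are $c_1,\dots,c_\ell\ge0$ such that $\sum_{i=1}^\ell g_i(a_i)\le1+\sum_{i=1}^\ell g_i(c_i)$ and
\begin{equation}
\label{cstr:2}\tag{C2}
\sum_{j=1}^i\ln(1+c_j)\le\R(v_i)\qquad\forall i\in[\ell].
\end{equation}
\end{lemma}

\begin{proof}
Note that $g_i(0)=0$ and $0\le g_i'(a)\le\frac{v_i-1}{v_i}<1$ for $a\ge0$. So if $\sum_ia_i\le1$, we can take all $c_i=0$. Otherwise, let $k$ be the first index with $a_1+\dots+a_k>1$, and let $s = a_1+\dots+a_{k-1}\le1$. Define
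\[
c_i = 0\quad(i<k),\qquad c_k = \min\{sa_k,\;s+a_k-1\}\ge0,\qquad c_i = a_i\quad(i>k).
\]

\emph{Objective.} The indices $i<k$ lose at most $s$ in total. Constraint~\eqref{cstr:1} implies $a_k\le\frac{v_k}{v_k-1}$, so
\[
0 \le a_k-c_k = (1-s)\max\{a_k,1\}\le(1-s)\frac{v_k}{v_k-1}.
\]
By the bound on $g_k'$, index $k$ loses at most $1-s$.

\emph{Constraint.} For $i<k$ there is nothing to prove. Let $i\ge k$ and $p=v_i$. Since $s+a_k\ge1+c_k$ and $sa_k\ge c_k$, comparing coefficients gives
\[
\prod_{j=1}^k\Big(1+\frac{a_j}p\Big)\ge\Big(1+\frac sp\Big)\Big(1+\frac{a_k}p\Big)\ge\Big(1+\frac1p\Big)\Big(1+\frac{c_k}p\Big).
\]
Together with~\eqref{cstr:1}, this yields $\prod_{j\le i}(1+c_j/p)\le\frac{p}{p-1}\cdot\frac{p}{p+1} = e^{\R(p)/p}$. Raise both sides to the power $p$ and use Bernoulli's inequality $1+c_j\le(1+c_j/p)^p$ to obtain~\eqref{cstr:2}.
\end{proof}

\subsection{Comparing the Remainder with a Continuum}

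\begin{lemma}
\label{lem:continuum}
If $c_1,\dots,c_\ell\ge0$ satisfy~\eqref{cstr:2}, then $\sum_{i=1}^\ell g_i(c_i)\le\int_x^\infty\Q(t)\,dt$.
\end{lemma}

\begin{proof}
Let $S_i = \sum_{j\le i}\ln(1+c_j)$, with $S_0=0$. Fix $i$ and write $v=v_i$. Differentiating $s\mapsto g_i(e^s-1)$ shows that
\[
g_i(c_i) = \int_0^{S_i-S_{i-1}}\frac{v-x}{1+(v-1)e^{-s}}\,ds.
\]
For $0<s<S_i-S_{i-1}$, let $w = \R^{-1}(S_i-s)$. By~\eqref{cstr:2}, $s\le\R(v)-\R(w)$. Hence $w>v$, and Lemma~\ref{lem:RQ}.2 gives $s\le\frac1{v-1}-\frac1{w-1}$. It follows that
\[
1+(v-1)e^{-s}\ge1+(v-1)(1-s)\ge(v-1)\frac{w}{w-1}.
\]
Since $\frac{p-x}{p-1}$ increases with $p$, the integrand is at most
\[
\frac{v-x}{v-1}\cdot\frac{w-1}{w}\le\frac{w-x}{w-1}\cdot\frac{w-1}{w} = 1-\frac xw.
\]
Substituting $\sigma = S_i-s$ and summing over $i$, we obtain
\[
\sum_{i=1}^\ell g_i(c_i)\le\int_0^{S_\ell}\Big(1-\frac{x}{\R^{-1}(\sigma)}\Big)d\sigma.
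\]
By~\eqref{cstr:2}, $S_\ell\le\R(x)$, and the integrand is nonnegative on $(0,\R(x)]$. So we may raise the upper limit to $\R(x)$ and apply Lemma~\ref{lem:RQ}.3.
\end{proof}

This proves Main Lemma~\ref{main:optimization}, and with it Theorem~\ref{thm:main}.

\section{Extensions}
\label{sec:extension}

\subsection{Unit-Demand Pricing}

Now $b_i$ is one buyer's value for item $i$. Facing prices $p_1,\dots,p_n$, he buys an item maximizing $b_i-p_i$, provided that this maximum is nonnegative. Let $\bupp$ be the supremum revenue over all price vectors, and $\upm$ the supremum over constant ones. We continue to write $\opt$ and $\ap$ for the single-item instance with the same distributions. The argument below follows~\cite{CHK07} for the upper bound and~\cite{JLQTX19} for the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
A uniform price $p$ sells exactly when $\max_ib_i\ge p$, so $\upm=\ap$. Given item prices, consider the single-item auction in which bidder $i$ wins whenever the unit-demand buyer would take item $i$, and then pays $p_i+\max_{j\ne i}(b_j-p_j)_+\ge p_i$. This payment is his threshold bid, so the auction is truthful and individually rational. Hence $\bupp\le\opt\le\C\cdot\upm$.

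Conversely, take Example~\ref{exp:lower} and price item $j$ at $(1-h)v_j$, where $0<h<1$. Suppose $b_j=v_j$ and $b_i<(1-h)v_i$ for all $i<j$. Then item $j$ gives utility $hv_j$, earlier items give negative utility, and each later item $i$ gives at most $hv_i<hv_j$. So the buyer takes item $j$. As $h\to0$, the probability of this event tends to $q_j\prod_{i<j}(1-q_i)$. Thus $\bupp\ge W_m$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\subsection{Quasi-Regular Distributions}

Following~\cite{FJ24}, call $F_i$ \emph{quasi-regular} if $p\,\frac{1-F_i(p)}{F_i(p)}$ is non-increasing in $p>0$, with value $+\infty$ where $F_i(p)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
The distributions in Example~\ref{exp:lower} are quasi-regular, which gives the lower bound. For the upper bound, assume $\ap\le1$, so that $r_i\le1$. Set $r_i(0) = \limsup_{q\to0^+}r_i(q)$. By~\eqref{eq:quantile}, $r_i$ is upper semicontinuous on $[0,1]$.

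Let $\overline r_i$ be the least concave majorant of $r_i$. The region between $0$ and $\overline r_i$ is the convex hull of the compact region between $0$ and $r_i$. Consequently, $\overline r_i$ is continuous, equals $r_i$ at $0$ and $1$, and is affine near every point where it differs from $r_i$. Define $\Phi_i$ and $D_i$ using $\overline r_i$. Regularity was used in three places, and we check each.
\begin{itemize}
\item \emph{Fact~\ref{fact:triangle}.} Since $F_i(v)\le1-q$, every $p\le v$ satisfies $p\,\frac{1-F_i(p)}{F_i(p)}\ge v\,\frac{1-F_i(v)}{F_i(v)}\ge a$. This is the required inequality.
\item \emph{Fact~\ref{fact:opt}.} The proof in Appendix~\ref{app:prelim} holds with $\overline r_i$ in place of $r_i$, because $\overline r_i\ge r_i$.
\item \emph{Lemma~\ref{lem:one}.} Run the proof with $\overline r_i$. The cases $q\in\{0,1\}$ are unchanged. If $0<q<1$, the slope of $\overline r_i$ exceeds $x$ to the left of $q$ and is at most $x$ to the right. So $\overline r_i$ is not affine near $q$, and $\overline r_i(q) = qP_i(q)$, as the last step requires.\qedhere
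\end{itemize}
\end{proof}

\appendix

\section{Proof of Fact~\ref{fact:opt}}
\label{app:prelim}

Take a Bayesian incentive compatible, individually rational mechanism. Let $y_i(b)$ and $\pi_i(b)$ be the winning probability and expected payment of buyer $i$ when his value is $b\ge0$. Myerson's payment formula~\cite{M81} says that $y_i$ is non-decreasing and
\[
\pi_i(b)\le b\,y_i(b)-\int_0^by_i(z)\,dz.
\]
For $\theta\in(0,1)$, the set $I_\theta = \{b\ge0: y_i(b)>\theta\}$ is empty or a half-line. Let $p_\theta$ be its left endpoint, or $0$ if it is empty. Since $y_i(b) = \int_0^1\ind\{b\in I_\theta\}\,d\theta$, the right side above equals $\int_0^1p_\theta\ind\{b\in I_\theta\}\,d\theta$.

Let $z_\theta = \Pr\{b_i\in I_\theta\}$. Up to a null set, the event $\{b_i\in I_\theta\}$ is $\{U_i<z_\theta\}$. If $z_\theta>0$, then $p_\theta\le P_i(z_\theta)$ by~\eqref{eq:quantile}. So in all cases
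\[
p_\theta z_\theta\le r_i(z_\theta) = r_i(0)+\E\big[\Phi_i\ind\{b_i\in I_\theta\}\big].
\]
Integrating over $\theta$ and using independence gives
\[
\E[\pi_i(b_i)]\le r_i(0)+\E[\Phi_i\,y_i(b_i)] = r_i(0)+\E\big[\Phi_i\ind\{i\text{ wins}\}\big].
\]
At most one buyer wins, so the expected revenue is at most
\[
\sum_{i=1}^nr_i(0)+\E\Big[\max_{i\in[n]}\,(\Phi_i)_+\Big] = \sum_{i=1}^nr_i(0)+\int_0^\infty\Big(1-\prod_{i=1}^nD_i(t)\Big)dt. \tag*{$\square$}
\]

\end{document}
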